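\documentclass[a4paper,11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\pap}{\textsf{Max-3PAP}}
\newcommand{\mdm}{\textsf{MDM}}

\title{Planar Three-Index Assignment via Sequential Rounding\\ with Reclaimed Capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the maximum {\em planar three-index assignment problem} ({\pap}). There is a non-negative profit for writing each symbol in each cell of an $n\times n$ array, and the goal is to find a partial Latin square of maximum total profit. Independent rounding of the natural linear program yields a $(1-e^{-1})$-approximation. The best known ratio, due to Katz-Rogozhnikov and Sviridenko (2010), is $0.669$.

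Our main result is a randomized $0.7$-approximation algorithm. The ratio holds relative to the linear program, and it extends to the problem of choosing disjoint matchings in a bipartite multigraph, where each matching has its own profit function. This problem includes class-teacher timetabling with preferences.

The algorithm rounds the matchings one at a time. Each matching {\em reclaims} the capacity that the fractional solution had set aside for edges which are no longer available. Only a random subset of the edges chosen by a matching is closed to later ones, and this subset is selected so that its marginal probabilities do not depend on the history. This allows us to analyze an adaptive process with a single variance bound.
\end{abstract}

\section{Introduction}

Many scheduling and routing tasks require that no two of the selected objects agree in more than one of three attributes. The classic model for such tasks is the {\em planar three-index assignment problem} (see, e.g., \cite{BDM09}). In its maximization version, {\pap}, we are given a profit $p_{r,c,j}\ge 0$ for every row $r$, column $c$ and symbol $j$ in $[n]=\{1,\ldots,n\}$. We may write at most one symbol in each cell, and no symbol may appear twice in a row or in a column. Cells may be left empty. The objective is to maximize the total profit of the entries.

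The cells that hold a given symbol form a matching between rows and columns. This leads to a more general problem, which we call {\em maximum disjoint matchings} ({\mdm}). An instance consists of a bipartite multigraph $G=(V,E)$, a set of colors $[m]$, and a profit $p_{g,j}\ge 0$ for each edge $g\in E$ and color $j\in[m]$. A feasible solution is a tuple $(N_1,\ldots,N_m)$ of pairwise disjoint matchings in $G$, and its profit is $\sum_{j=1}^m\sum_{g\in N_j}p_{g,j}$. Thus, {\pap} is the special case in which $G=K_{n,n}$ and $m=n$.

School timetabling gives a typical instance of {\mdm}. The vertices are teachers and classes, each required lesson is an edge, and the colors are the periods of the week. The profit $p_{g,j}$ is the benefit of holding lesson $g$ in period $j$, and it is zero if one of the participants is unavailable. A solution schedules each lesson at most once, so that no teacher or class has two lessons in the same period. Another application is the assignment of wavelengths in optical routers~\cite{KRS99}.

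\subsection{Prior Work}

The planar three-index assignment problem is NP-hard~\cite{F83}, and so is class-teacher timetabling with unavailable periods~\cite{EIS76}. Much of the work on approximation\footnote{For $\rho\in(0,1]$, a $\rho$-approximation algorithm runs in polynomial time and returns a feasible solution of expected profit at least $\rho\cdot\OPT$, where $\OPT$ is the optimal profit.} began with {\em partial Latin square extension}, a special case of {\pap} with profits in $\{0,1\}$. Kumar, Russell and Sundaram~\cite{KRS99} gave a $\frac12$-approximation for this case. Gomes, Regis and Shmoys~\cite{GRS04} obtained the ratio $1-e^{-1}$ by randomized rounding of a linear program. Hajirasouliha et al.~\cite{HJKS07} proved APX-hardness and obtained $\frac23-\eps$ by local search. The set packing algorithm of Cygan~\cite{C13} raises this to $\frac34-\eps$. The last two algorithms are for unit profits.

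For arbitrary profits, {\mdm} is a {\em separable assignment problem} in which the colors are the bins. It therefore has a $(1-e^{-1})$-approximation by the results of Fleischer et al.~\cite{FGMS11}. It is also a special case of weighted $3$-set packing, for which Wang, Yu and Yu~\cite{WYY26} recently obtained the ratio $\frac23-\eps$. Katz-Rogozhnikov and Sviridenko~\cite{KS10} gave a $0.669$-approximation for {\pap}, using a rounding technique that they call {\em dependent contention resolution}. To the best of our knowledge, this is the best previous ratio. Kawase, Roy and Sanpui~\cite{KRS25} study the problem as a model of resource allocation. They also consider the variant in which every cell must be filled.

\subsubsection{Contention Resolution}

Suppose that several agents request a resource independently, where agent $j$ does so with probability $x_j$, and $\sum_j x_j\le 1$. Feige and Vondr\'ak~\cite{FV10} showed how to grant the resource to each agent $j$ with probability at least $(1-e^{-1})x_j$. Lee and Singla~\cite{LS18} achieve the same bound when the agents arrive at uniformly random times in $[0,1]$, by accepting a request made at time $t$ with probability $e^{-x_jt}$. For bipartite matchings, Bruggmann and Zenklusen~\cite{BZ22} turn a random set of edges into a fractional matching by dividing the weight of each edge by the larger of the loads at its two endpoints. Our algorithm uses both of these rules.

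\subsection{Contribution and Techniques}

Our main result is a $0.7$-approximation algorithm for {\mdm}, and hence for {\pap}. The expected profit is at least $0.7$ times the value of the natural linear program, so we also obtain a bound on its integrality gap.

If every color samples a matching independently, then an edge may be left unrequested with probability close to $e^{-1}$. At the same time, the colors waste capacity on edges that have already been taken. Our algorithm lets the colors act in random order. In its turn, a color discards the edges that are closed, scales up its fractional matching on the other edges, and requests a random matching drawn from the scaled vector.

This adaptivity causes two difficulties. First, the set of closed edges depends on the history in a complicated way. Second, an early color of low profit may block a later color of high profit. We resolve both by separating {\em requests} from {\em locks}. A request closes an edge only with some probability, which is chosen so as to cancel the scaling. The locks on any single edge then follow the rule of~\cite{LS18} exactly, and they account for a ratio of $1-e^{-1}$. The remaining requests block nobody, and they collect profit from edges that are never locked.

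To bound this additional profit, we condition on the event that a given edge is missed. We then use H\"older's inequality to consider one color at a time. What remains is to bound the expected maximum of the loads at the two endpoints of the edge. The two loads can be correlated in a way that we do not control. We show that the variance of their difference is small regardless of this correlation.

\section{Approximation Algorithm}

We start with the linear program and the rounding procedure, and state the guarantee of the procedure. The algorithm and its ratio then follow directly.

\subsection{Basic Definitions and Tools}

\subsubsection{The Linear Relaxation}

Let $\delta(v)$ be the set of edges incident to $v\in V$. The variable $x_{g,j}$ indicates that edge $g$ receives color $j$.
\begin{alignat}{3}
\LP:\quad & \text{maximize} \quad && \sum_{g\in E}\sum_{j\in[m]} p_{g,j}\,x_{g,j} \nonumber\\
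& \text{subject to:}\quad && \sum_{j\in[m]} x_{g,j}\le 1 &&\forall g\in E \label{eq:edge}\\
& && \sum_{g\in\delta(v)} x_{g,j}\le 1 \qquad &&\forall v\in V,\ j\in[m] \label{eq:vertex}\\
& && x_{g,j}\ge 0 &&\forall g\in E,\ j\in[m] \nonumber
\end{alignat}
The value of $\LP$ is at least $\OPT$. A feasible solution is {\em saturated} if (\ref{eq:edge}) holds with equality for every edge. We can saturate any solution by adding, for each edge, a dummy color of zero profit that is used only on this edge and takes up its slack.

A {\em fractional matching} is a vector $z\ge 0$ with $\sum_{g\in\delta(v)}z_g\le 1$ for all $v\in V$. In a bipartite multigraph, such a vector is a convex combination of matchings, and the combination can be found in polynomial time (see, e.g., \cite{S03}). We can therefore draw a random matching that contains each edge $g$ with probability exactly $z_g$. Our analysis holds for any distribution with these marginals.

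\subsubsection{Requests and Locks}

The rounding procedure is given in Algorithm~\ref{alg:round}. An edge is {\em open} until some color {\em locks} it, and from then on it is {\em closed}. We say that color $j$ {\em requests} the edges of $M_j$. An edge may be requested by several colors.

\begin{algorithm}[h]
\caption{\textsc{Reclaim}}
\label{alg:round}
\textbf{Input:} A saturated solution $x$ for $\LP$.\\
\textbf{Output:} Matchings $M_1,\ldots,M_m$, not necessarily disjoint.
\begin{algorithmic}[1]
\State Draw independent times $t_1,\ldots,t_m$ uniformly from $[0,1]$.
\State Set $y_{g,j}=x_{g,j}\exp(-x_{g,j}t_j)$ for all $g,j$. Declare all edges open.
\For{each color $j$, in increasing order of $t_j$}
\State For each $v\in V$, let $D_j(v)$ be the sum of $y_{g,j}$ over the open edges $g\in\delta(v)$.
\State For each open edge $g=uv$ with $y_{g,j}>0$, set $z_{g,j}=y_{g,j}/\max\{D_j(u),D_j(v)\}$.
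\State Set $z_{g,j}=0$ for all other edges.
\State Draw a matching $M_j$ that contains each edge $g$ with probability $z_{g,j}$.
\State Lock each $g\in M_j$ independently with probability $y_{g,j}/z_{g,j}$.
\EndFor
\State Return $M_1,\ldots,M_m$.
\end{algorithmic}
\end{algorithm}

The procedure is well defined. Indeed, $z_{g,j}\le y_{g,j}/D_j(v)$ for each open edge $g\in\delta(v)$ with $y_{g,j}>0$, so $z_{\cdot,j}$ is a fractional matching. By (\ref{eq:vertex}) we have $D_j(v)\le 1$, and thus $z_{g,j}\ge y_{g,j}$ for every open edge. The following property is used throughout.
\begin{equation}\label{eq:lock}
\parbox{0.8\textwidth}{\em Given the times and the history, color $j$ locks an open edge $g$ with probability exactly $y_{g,j}$.}
\end{equation}

\begin{theorem}[Rounding with reclaimed capacity]\label{thm:round}
Let $x$ be a saturated solution for $\LP$. For every edge $f\in E$ and every set of colors $J\subseteq[m]$, the output of Algorithm~\ref{alg:round} satisfies
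\[
\Pr\Big[f\in\bigcup_{j\in J}M_j\Big]\ \ge\ 0.701\sum_{j\in J}x_{f,j}.
\]
\end{theorem}

We prove Theorem~\ref{thm:round} in Section~\ref{sec:round}.

\subsection{The Algorithm}

Theorem~\ref{thm:round} holds for all sets of colors simultaneously. It therefore suffices to give each edge to the most profitable color that requests it, as in Algorithm~\ref{alg:main}.

\begin{algorithm}[h]
\caption{{\mdm} Algorithm}
\label{alg:main}
\begin{algorithmic}[1]
\State Find an optimal solution $x$ for $\LP$, and saturate it using dummy colors.
\State Run Algorithm~\ref{alg:round} on $x$ to obtain a matching $M_j$ for each color $j$.
\State Place each requested edge $g$ in $N_j$, where $j$ maximizes $p_{g,j}$ subject to $g\in M_j$.
\State Discard the dummy colors and return the remaining sets $N_j$.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:main}
Algorithm~\ref{alg:main} is a $0.7$-approximation algorithm for {\mdm}, and in particular for {\pap}. Its expected profit is at least $0.7$ times the value of $\LP$.
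\end{theorem}

\begin{proof}
The sets $N_j$ are disjoint, and $N_j\subseteq M_j$ is a matching, so the output is feasible. Fix an edge $f$. For $\theta>0$, let $J_\theta=\{j: p_{f,j}\ge\theta\}$. The edge earns at least $\theta$ if and only if a color in $J_\theta$ requests it. By Theorem~\ref{thm:round}, its expected profit is at least
\[
0.701\int_0^\infty\sum_{j\in J_\theta}x_{f,j}\,d\theta\ =\ 0.701\sum_j p_{f,j}\,x_{f,j}.
\]
We sum this over the edges. The algorithm performs polynomially many operations, and we show in Appendix~\ref{app:precision} that carrying them out with finite precision loses at most $0.001\cdot\OPT$.
\end{proof}

\section{Rounding with Reclaimed Capacity}
\label{sec:round}

This section is devoted to the proof of Theorem~\ref{thm:round}. Fix an edge $f=uv$ and a set of colors $J$. We write $x_j=x_{f,j}$ and $X=\sum_{j\in J}x_j$. Since $x$ is saturated, $\sum_j x_j=1$. We will often use the identity
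\begin{equation}\label{eq:int}
1-\int_0^t a e^{-as}\,ds=e^{-at}.
\end{equation}
We first account for the locks, following the calculation in~\cite{LS18}.

\begin{lemma}\label{lem:locks}
Color $j$ locks $f$ with probability $(1-e^{-1})x_j$. The edge $f$ is never locked with probability $e^{-1}$.
\end{lemma}

\begin{proof}
By (\ref{eq:lock}), given the times, $f$ is open at the turn of $j$ with probability $\prod_{i:\,t_i<t_j}(1-y_{f,i})$. Fix $t_j=t$ and average over the other times, which are independent. By (\ref{eq:int}), the result is $\prod_{i\ne j}e^{-x_it}=e^{-(1-x_j)t}$. Hence, $j$ locks $f$ with probability
\[
\int_0^1 x_je^{-x_jt}\cdot e^{-(1-x_j)t}\,dt=(1-e^{-1})x_j.
\]
Since $f$ is locked at most once, the second claim follows by summing over $j$.
\end{proof}

For each color $j$, define the event
\[
G_j=\begin{cases}\{f\notin M_j\} & \text{if } j\in J,\\ \{j \text{ does not lock } f\} & \text{if } j\notin J.\end{cases}
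\]
Then $B=\bigcap_j G_j$ is the event that $f$ is never locked and no color in $J$ requests it. To bound its probability we use a {\em conditioned process} $\Q$, which differs from Algorithm~\ref{alg:round} in two ways.
\begin{enumerate}
\item The times are independent, and $t_j$ has density $\phi_j$ on $[0,1]$. Here $\phi_j(s)=1$ for $j\in J$, and $\phi_j(s)=e^{x_j}(1-x_je^{-x_js})$ for $j\notin J$. By (\ref{eq:int}), this is a density.
\item In the turn of color $j$, the vector $z_{\cdot,j}$ is computed as before. The matching $M_j$ and the locks are drawn from their distribution in Algorithm~\ref{alg:round}, conditioned on $G_j$. If $G_j$ has probability zero, we set $M_j=\emptyset$.
\end{enumerate}
In the process $\Q$, the edge $f$ stays open throughout.

\begin{lemma}\label{lem:change}
It holds that $\Pr[B]=e^{-(1-X)}\cdot\E_\Q\big[\prod_{j\in J}(1-z_{f,j})\big]$.
\end{lemma}

\begin{proof}
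Fix the times. Given a history in which $f$ is open, the probability of $G_j$ in Algorithm~\ref{alg:round} is $1-z_{f,j}$ for $j\in J$, and $1-y_{f,j}$ for $j\notin J$. Consider a sequence of outcomes in which all the events $G_j$ occur. Its probability in Algorithm~\ref{alg:round} equals its probability in $\Q$ multiplied by these factors. Thus,
\[
\Pr[B\mid t_1,\ldots,t_m]=\prod_{j\notin J}(1-y_{f,j})\cdot\E_\Q\Big[\prod_{j\in J}(1-z_{f,j})\ \Big|\ t_1,\ldots,t_m\Big].
\]
For $j\notin J$ we have $1-y_{f,j}=e^{-x_j}\phi_j(t_j)$. The claim follows by integrating over the times, since $\sum_{j\notin J}x_j=1-X$.
\end{proof}

For a color $k$, let
\[
W_k=\max\{D_k(u),D_k(v)\}-y_{f,k}
\]
be the load that competes with $f$ in the turn of $k$. If $x_k>0$, then $z_{f,k}=y_{f,k}/(y_{f,k}+W_k)$ in the process $\Q$. The next lemma is the main step of the analysis. We prove it in Section~\ref{sec:load}.

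\begin{lemma}\label{lem:load}
For every $k\in J$ and $t\in[0,1]$,
\[
\E_\Q[W_k\mid t_k=t]\ \le\ (1-x_k)e^{-t}+\sqrt{\frac{(1-x_k)\,t}{8}}\;e^{-0.53t}.
\]
\end{lemma}

We also need a numerical inequality, which we prove in Appendix~\ref{app:proofs}.

\begin{lemma}\label{lem:beta}
For every $a\in(0,1)$,
\[
(1-a)^{1/a}\int_0^1e^{-(1-a)t}\,dt+\frac{(1-a)^{1/a-1/2}}{\sqrt8}\int_0^1\sqrt t\,e^{(a-0.53)t}\,dt\ \le\ 0.299.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:round}]
Let $\beta=0.299$ and $J^+=\{k\in J: x_k>0\}$. For $k\in J^+$, define $F_k=(1-z_{f,k})^{1/x_k}$. We first show that $\E_\Q[F_k]\le\beta$. There are two cases.

\smallskip\noindent{\bf Case 1:} $x_k=1$. By (\ref{eq:vertex}) we have $W_k=0$. Hence, $z_{f,k}=1$ and $F_k=0$.

\smallskip\noindent{\bf Case 2:} $x_k=a<1$. On $[0,1]$, the function $z\mapsto z(1-z)^{1/a-1}$ attains its maximum at $z=a$. Therefore,
\[
F_k\ \le\ a(1-a)^{1/a-1}\cdot\frac{1-z_{f,k}}{z_{f,k}}\ =\ a(1-a)^{1/a-1}\cdot\frac{W_k}{y_{f,k}}\ =\ (1-a)^{1/a-1}e^{at_k}\,W_k.
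\]
As $k\in J$, the time $t_k$ is uniform in $\Q$. By Lemma~\ref{lem:load}, $\E_\Q[F_k]$ is at most the left hand side in Lemma~\ref{lem:beta}, and so it is at most $\beta$.

\smallskip
The colors in $J\setminus J^+$ have $z_{f,j}=0$. Since $\sum_{k\in J^+}x_k=X\le1$, H\"older's inequality gives
\[
\E_\Q\Big[\prod_{j\in J}(1-z_{f,j})\Big]=\E_\Q\Big[\prod_{k\in J^+}F_k^{x_k}\Big]\le\prod_{k\in J^+}\big(\E_\Q[F_k]\big)^{x_k}\le\beta^X.
\]
By Lemma~\ref{lem:change} and the convexity of $X\mapsto(e\beta)^X$ on $[0,1]$,
\[
\Pr[B]\le e^{-1}(e\beta)^X\le e^{-1}(1-X)+\beta X.
\]
Now consider two disjoint events: $f$ is locked by a color in $J$; and $f$ is never locked, but $B$ does not occur. In both, some color in $J$ requests $f$. By Lemma~\ref{lem:locks}, their total probability is
\[
(1-e^{-1})X+\big(e^{-1}-\Pr[B]\big)\ \ge\ (1-\beta)X=0.701X.\qedhere
\]
\end{proof}

\section{Bounding the Load}
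\label{sec:load}

We now prove Lemma~\ref{lem:load}. Throughout this section we work in the process $\Q$, conditioned on $t_k=t$.

Informally, the conditioning in $\Q$ can only make the neighbors of $f$ more likely to be locked. We thin these locks to {\em hits}, whose probabilities do not depend on the history. The load of the edges that were not hit has a known mean at each endpoint of $f$. It then remains to bound the variance of the difference between the two endpoints.

We use the Efron--Stein inequality in the following form (see \cite[Section~3.1]{BLM13}). Let $\mu$ be a bounded function of independent random variables $\tau_1,\ldots,\tau_r$, and for each $j$ let $\mu_j$ be a bounded function of these variables that does not depend on $\tau_j$. Then $\Var(\mu)\le\sum_j\E[(\mu-\mu_j)^2]$. We also use the next inequality, proved in Appendix~\ref{app:proofs}.

\begin{lemma}\label{lem:nu}
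For all $a,t\in[0,1]$, it holds that $a\,e^{-2at}\big(1-e^{-(1-a)t}\big)\le\frac t4\,e^{-1.06t}$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:load}]
Partition the edges that share an endpoint with $f$, other than $f$ itself, into three classes:
\[
A_0=(\delta(u)\cap\delta(v))\setminus\{f\},\qquad A_1=\delta(u)\setminus\delta(v),\qquad A_2=\delta(v)\setminus\delta(u).
\]
For an edge $g$ in one of the classes, write $a_g=x_{g,k}$ and $w_g=y_{g,k}=a_ge^{-a_gt}$. Let $a(A_i)=\sum_{g\in A_i}a_g$. By (\ref{eq:vertex}),
\begin{equation}\label{eq:mass}
a(A_0)+a(A_i)\le 1-x_k\qquad\text{for } i=1,2.
\end{equation}

\medskip\noindent{\bf Step 1: Defining the hits.}
For $j\ne k$, let $h_{g,j}=y_{g,j}/\phi_j(t_j)$. This is a function of $t_j$ alone. We claim that, given the times and the history, color $j$ locks an open edge $g\in A_0\cup A_1\cup A_2$ with probability at least $h_{g,j}$.

If $j$ locks $g$ in Algorithm~\ref{alg:round}, then $f\notin M_j$, and so $G_j$ occurs. By (\ref{eq:lock}), the probability that $j$ locks $g$ in $\Q$ is thus $y_{g,j}$ divided by the probability of $G_j$. For $j\notin J$ this is
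\[
\frac{y_{g,j}}{1-y_{f,j}}=e^{x_j}h_{g,j}\ge h_{g,j},
\]
where $y_{f,j}<1$ almost surely. For $j\in J$ with $z_{f,j}<1$, it is $y_{g,j}/(1-z_{f,j})\ge y_{g,j}=h_{g,j}$. Finally, if $j\in J$ and $z_{f,j}=1$, then every open edge $g$ in the three classes has $h_{g,j}=y_{g,j}=0$. This proves the claim.

By (\ref{eq:vertex}) we have $\sum_{g\in A_i}y_{g,j}\le 1-y_{f,j}$, and in both cases $\phi_j(t_j)\ge 1-y_{f,j}$. Hence, $\sum_{g\in A_i}h_{g,j}\le1$ for each class $A_i$.

In the turn of each color $j$ with $t_j<t$, we use auxiliary randomness to declare some edges {\em hit}, so that the following hold.
\begin{enumerate}
\item[(H1)] Given the times and all earlier turns, including their hits, each edge $g$ of the three classes is hit with probability exactly $h_{g,j}$. This holds whether $g$ is open or closed.
\item[(H2)] An open edge that is hit is locked in the same turn.
\item[(H3)] At most one edge of each class is hit in the turn.
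\end{enumerate}
We treat each class separately. Its edges share a vertex, so at most one of them is locked in the turn. If $g$ is locked, we declare it hit with probability $h_{g,j}$ divided by its probability of being locked. The event that no open edge of the class is hit has probability
\[
1-\sum_{g\text{ open}}h_{g,j}\ \ge\ \sum_{g\text{ closed}}h_{g,j},
\]
where the sums are over the class. Within this event, we can therefore hit each closed edge $g$ of the class with overall probability $h_{g,j}$, and at most one such edge. The hits have no effect on the process.

\medskip\noindent{\bf Step 2: The expected loads.}
Let $\xi_g\in\{0,1\}$ indicate that $g$ is not hit before the turn of $k$, and let $S_i=\sum_{g\in A_i}w_g\xi_g$. By (H2), an edge that is open in the turn of $k$ has $\xi_g=1$. Hence,
\[
W_k\le S_0+\max\{S_1,S_2\}.
\]
Let $\tau=(t_j)_{j\ne k}$. Set $b_{g,j}=h_{g,j}$ if $t_j<t$, and $b_{g,j}=0$ otherwise. By (H1), $\E[\xi_g\mid\tau]=\prod_{j\ne k}(1-b_{g,j})$. The density $\phi_j$ cancels when we average over $t_j$, so by (\ref{eq:int}),
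\[
\E[1-b_{g,j}]=1-\int_0^tx_{g,j}e^{-x_{g,j}s}\,ds=e^{-x_{g,j}t}.
\]
The times are independent and $x$ is saturated. Thus,
\begin{equation}\label{eq:survive}
\E[\xi_g]=e^{-(1-a_g)t}\qquad\text{and}\qquad\E[S_i]=a(A_i)\,e^{-t}.
\end{equation}
Let $Z=S_1-S_2$. Applying $\max\{p,q\}=\frac12(p+q+|p-q|)$ to $S_1-\E[S_1]$ and $S_2-\E[S_2]$, we get
\[
\E[\max\{S_1,S_2\}]\le\max\{\E[S_1],\E[S_2]\}+\tfrac12\,\E\big|Z-\E[Z]\big|.
\]
Together with (\ref{eq:mass}) and (\ref{eq:survive}), this gives
\begin{equation}\label{eq:meanvar}
\E[W_k]\le(1-x_k)e^{-t}+\tfrac12\sqrt{\Var(Z)}.
\end{equation}

\medskip\noindent{\bf Step 3: The variance.}
In this step, sums over $g$ range over $A_1\cup A_2$, and sums and products over colors exclude $k$. Let $\sigma_g=1$ for $g\in A_1$ and $\sigma_g=-1$ for $g\in A_2$, so that $Z=\sum_g\sigma_gw_g\xi_g$. We bound the two terms in
\[
\Var(Z)=\Var\big(\E[Z\mid\tau]\big)+\E\big[\Var(Z\mid\tau)\big].
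\]

The function $\E[Z\mid\tau]=\sum_g\sigma_gw_g\prod_j(1-b_{g,j})$ depends on independent times. Omitting the factor of color $j$ from every product gives a function that does not depend on $t_j$, and it changes the value by
\[
d_j=\sum_g\sigma_gw_g\,b_{g,j}\prod_{i\ne j}(1-b_{g,i}).
\]
By the Efron--Stein inequality,
\begin{equation}\label{eq:es}
\Var\big(\E[Z\mid\tau]\big)\le\sum_j\E[d_j^2].
\end{equation}

Next, fix $\tau$ and reveal the turns that precede $k$ one at a time. Let $r_{g,j}=\prod_{i:\,t_i>t_j}(1-b_{g,i})$. By (H1), the conditional expectation of $Z$ after the turn of $j$ is the sum of $\sigma_gw_gr_{g,j}$ over the edges that have not yet been hit. Let $\chi_{g,j}$ indicate that $g$ is hit for the first time in the turn of $j$, and define
\[
\Delta_j=\sum_g\sigma_gw_g\,r_{g,j}\,\chi_{g,j}.
\]
If $t_j>t$, we set $\chi_{g,j}=0$, and then $\Delta_j=d_j=0$. In the turn of $j$, the conditional expectation of $Z$ changes by $\E[\Delta_j\mid\mathcal F_j]-\Delta_j$, where $\mathcal F_j$ consists of $\tau$ and the earlier turns. Also, (H1) gives $\E[\Delta_j\mid\tau]=d_j$. Martingale differences are orthogonal, so by Jensen's inequality,
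\begin{equation}\label{eq:mart}
\Var(Z\mid\tau)=\sum_j\E\Big[\Delta_j^2-\E[\Delta_j\mid\mathcal F_j]^2\ \Big|\ \tau\Big]\le\sum_j\Big(\E[\Delta_j^2\mid\tau]-d_j^2\Big).
\end{equation}
When we add (\ref{eq:es}) to the expectation of (\ref{eq:mart}), the terms $\E[d_j^2]$ cancel. This leaves $\Var(Z)\le\sum_j\E[\Delta_j^2]$.

By (H3), the sum defining $\Delta_j$ has at most one positive term and at most one negative term. Since $r_{g,j}\le1$, we get $\Delta_j^2\le\sum_gw_g^2\chi_{g,j}$, however the hits at $u$ and at $v$ are correlated. Moreover, $\sum_j\chi_{g,j}=1-\xi_g$. Using (\ref{eq:survive}), Lemma~\ref{lem:nu} and (\ref{eq:mass}), in this order, we obtain
\[
\Var(Z)\le\sum_ga_g^2e^{-2a_gt}\big(1-e^{-(1-a_g)t}\big)\le\frac t4\,e^{-1.06t}\sum_ga_g\le\frac{(1-x_k)\,t}{2}\,e^{-1.06t}.
\]
Substituting this in (\ref{eq:meanvar}) completes the proof.
\end{proof}

\section{Discussion and Future Work}

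We obtained the ratio $0.7$ for {\pap} and {\mdm} by letting each color reuse the capacity of its closed edges, while keeping the probability of each lock independent of the history. The exact approximability of these problems, and the exact integrality gap of $\LP$, remain open.

For partial Latin square extension, local search~\cite{C13} gives $\frac34-\eps$, and our result does not improve on this. It would be interesting to reach $\frac34$ for arbitrary profits. One source of loss in our analysis is (\ref{eq:meanvar}), where we bound an expected absolute deviation by a standard deviation.

In the variant where every cell must be filled, a partial solution need not be completable. Kawase et al.~\cite{KRS25} split a partial solution into four blocks and complete the most profitable one. Applying their procedure to our solution raises their ratio of $(1-e^{-1})/4\approx0.158$ to $0.175$. A method that avoids the factor of four would be of interest.

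Finally, we used bipartiteness only to sample a matching with given marginals. In a general graph, the scaled vector may violate the odd-set constraints, and we leave this case for future work.

\appendix
\section{Appendix}

\subsection{Some Proofs}
\label{app:proofs}

Comparing power series shows that $\sinh q\le qe^{q^2/6}$ for $q\ge0$. Hence, for $s\ge0$,
\begin{equation}\label{eq:sinh}
1-e^{-s}=2e^{-s/2}\sinh(s/2)\le s\exp\Big(-\frac s2+\frac{s^2}{24}\Big).
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:nu}]
Write $a=\frac12+d$, so that $a(1-a)=\frac14(1-4d^2)\le\frac14e^{-4d^2}$. Applying (\ref{eq:sinh}) with $s=(1-a)t\le t$, we get
\[
a\,e^{-2at}\big(1-e^{-(1-a)t}\big)\le\frac t4\exp\Big(-\frac{5t}4-\frac{3dt}2-4d^2+\frac{t^2}{24}\Big).
\]
For every $d$ we have $-\frac32dt-4d^2\le\frac9{64}t^2$. Since $t^2\le t$ and $\frac54-\frac9{64}-\frac1{24}=\frac{205}{192}>1.06$, the lemma follows.
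\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:beta}]
Denote the two terms by $T_1$ and $T_2$. From the series of $\ln(1-a)$,
\begin{align*}
\frac1a\ln(1-a)&=-1-\sum_{n\ge1}\frac{a^n}{n+1}\le-1-\frac a2-\frac{a^2}3,\\
\Big(\frac1a-\frac12\Big)\ln(1-a)&=-1-\sum_{n\ge1}\Big(\frac1{n+1}-\frac1{2n}\Big)a^n\le-1-\frac{a^2}{12}.
\end{align*}

To bound $T_1$, apply (\ref{eq:sinh}) with $s=1-a$. This gives $T_1\le e^{-35/24}e^{-q}$, where $q=\frac a{12}+\frac{7a^2}{24}\le\frac{3a}8$. We have $e^{-35/24}<0.2327$, $e^{-q}\le1-q+\frac{q^2}2$, and $\frac7{24}-\frac9{128}>0.22$. Therefore,
\[
T_1\le0.2327\Big(1-\frac a{12}-0.22a^2\Big).
\]

To bound $T_2$, let $R$ be a random variable with density $\frac32\sqrt t$ on $[0,1]$. Its mean is $\frac35$. Hoeffding's lemma \cite[Lemma~2.2]{BLM13} states that a random variable $R$ with values in $[0,1]$ satisfies $\E[e^{\lambda R}]\le\exp(\lambda\E[R]+\lambda^2/8)$ for all real $\lambda$. Taking $\lambda=a-0.53$, we get
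\[
T_2\le\frac2{3\sqrt8}\exp\Big(-1-\frac{a^2}{12}+\frac{3\lambda}5+\frac{\lambda^2}8\Big)=\frac2{3\sqrt8}\,e^{-1.2828875}\,e^{r}\le0.0654\,e^r,
\]
where $r=0.4675a+\frac{a^2}{24}\le0.51a$. The function $(e^r-1-r)/r^2$ is increasing, and its value at $0.51$ is below $0.6$. Hence, $e^r\le1+r+0.6r^2$, and
\[
T_2\le0.0654\,\big(1+0.4675a+0.2a^2\big).
\]

Adding the two bounds,
\[
T_1+T_2\le0.2981+0.0112a-0.038a^2\le0.2981+\frac{0.0112^2}{4\cdot0.038}<0.299.\qedhere
\]
\end{proof}

\subsection{Finite Precision}
\label{app:precision}

Let $\eta>0$ be inverse polynomial in the size of the instance. We draw only the first $O(\log(m/\eta))$ bits of each time $t_j$. With probability at least $1-\eta$, these bits determine the order of the colors. Since $y_{g,j}/x_{g,j}\in[e^{-1},1]$, they also allow us to compute in each turn a rational vector $z'$ with $(1-\eta)z\le z'\le z$, where $z=z_{\cdot,j}$, and to compute each ratio $y_{g,j}/z_{g,j}$ up to an additive error of $\eta$. We draw $M_j$ with marginals $z'$, and lock edges using the approximate ratios.

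Any distribution over matchings with marginals $z'$ can be turned into one with marginals $z$ by changing at most $2\sum_g(z_g-z'_g)$ of its probability mass. To see this, raise the marginals one edge $g=uv$ at a time, by $\gamma=z_g-z'_g$. As $z$ is a fractional matching, each of $u$ and $v$ is currently unmatched with probability at least $\gamma$. We first add $g$ to matchings that miss both $u$ and $v$. For the remaining mass, we use K\H{o}nig's exchange argument. Pair a matching $M$ that misses only $u$ with a matching $M'$ that misses only $v$, and exchange their edges along the alternating path that starts at $v$. This path avoids $u$, because $G$ is bipartite. Now $M$ misses both vertices, and we add $g$ to it. No other marginal changes.

The analysis allows any distribution with marginals $z$. Hence, the implementation can be coupled with an exact run of Algorithm~\ref{alg:round}, so that the two runs differ with probability $O(\eta m|E|)$. A suitable choice of $\eta$ makes this at most $0.001$. The profit of any run is at most $\OPT$, so the expected loss is at most $0.001\cdot\OPT$.

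\end{document}
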